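\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Fano-Mori contractions of arbitrary coindex]{Fano-Mori contractions of arbitrary coindex on varieties with log terminal singularities}
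\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a log terminal projective $n$-fold, let $L$ be an ample Cartier divisor and let $f$ be the contraction of an extremal ray with nef value $\tau>n-d$. Suppose that $qK_X$ is Cartier in codimension $d$.

We prove that, unless $\tau-n$ lies in an explicit finite set depending only on $d$ and $q$, the divisor $L$ is $f$-very ample and every nontrivial fibre of $f$ is a cone over a fibre of a $d$-dimensional contraction. If $f$ is divisorial, it is then obtained from the latter by deforming the target and giving one common weight to the new coordinates. This extends to every $d$ the structure found by Andreatta and Tasin for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety of dimension $n$ with log terminal singularities, polarized by an ample Cartier divisor $L$. Every extremal ray $R\subset\overline{NE(X)}_{K_X<0}$ has a Fano-Mori contraction $f:X\to Z$. The \emph{nef value} of $R$ is the rational number $\tau$ defined by $(K_X+\tau L).R=0$. Adjunction theory aims to describe $f$ when $\tau>n-d$, for a fixed integer $d$ and for all $n$ at once.

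The classical method is to cut $X$ with $n-d$ members of $|L|$, to identify the resulting $d$-dimensional contraction, and to reconstruct $f$ from it. Andreatta and Tasin \cite{AT1} carried this out for $d=2$. They showed that if $X$ is $\Q$-factorial and terminal and $f$ is birational, then $f$ is the blow-up of a smooth point with weight $(1,1,b,\ldots,b)$, and $\tau=n-2+1/b$. So a single surface contraction, that of a $(-1)$-curve, accounts for an infinite series of contractions in every dimension. The exceptional divisors are cones over that curve, and for $b>1$ their vertices are the non-Gorenstein loci.

The method needs good divisors in $|L|$. In \cite{AT1} they come from the theorem of Andreatta and Wi\'sniewski \cite{AW}, which gives freeness of $L$ along the fibres of dimension at most $\tau+1$ of a birational contraction. For $d=3$ good divisors are provided by \cite{Am} on Fano varieties and by \cite{AT2} for birational contractions; see also \cite{An2}. For larger $d$, even the existence of one section of $L$ which does not vanish on the fibre is a case of the effective non-vanishing problem.

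Our first aim is to show that the picture of \cite{AT1} nevertheless holds for every $d$, with finitely many exceptional nef values. For an integer $c\ge0$ put
$$
b_0(c)=(2c+4)^{2c+6}.
$$
A divisor is \emph{Cartier in codimension $d$} if it is Cartier outside a closed set of codimension greater than $d$. Fibres are taken with their reduced structure.

\begin{theorem}\label{main}
Let $X$ be a projective $n$-fold with log terminal singularities and let $L$ be an ample Cartier divisor. Let $1\le d<n$, and let $q$ be a positive integer such that $qK_X$ is Cartier in codimension $d$. Let $f:X\to Z$ be the contraction of an extremal ray with nef value $\tau>n-d$, and let $b$ be the denominator of $q\tau$. Then
$$
\tau\le n-d+\frac{d+1}{b}.
$$
If $b\ge b_0(d)$, then $L$ is $f$-very ample, and the following hold over a neighbourhood of the image of any nontrivial fibre $F$.
\begin{enumerate}
\item The points of $F$ at which $qK_X$ is not Cartier form a linear space $\Sigma$ of dimension $n-d-1$.
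\item The intersection $X'$ of $n-d$ general members of $|L|$ is a log terminal $d$-fold with $qK_{X'}$ Cartier, and $f$ restricts to a contraction $f':X'\to Z'$ on which $-K_{X'}$ is ample.
\item $F$ is the cone with vertex $\Sigma$ over the fibre $F\cap X'$ of $f'$.
\end{enumerate}
\end{theorem}

Every $X$ admits such a $q$, and one can take $q=1$ if $X$ is smooth in codimension $d$. By the inequality, $\tau=n-d+a/qb$ with $1\le a\le q(d+1)$. So the assumption on $b$ excludes only finitely many values of $\tau-n$, and these do not depend on $n$. The theorem covers divisorial, small and fibre type contractions, and special fibres as well as general ones. When $Z$ is a point it says that $X$ is a cone over a $d$-dimensional log terminal Fano variety with $qK$ Cartier; such varieties form a bounded family by \cite[Corollary 1.8]{HMX}.

For divisorial contractions we recover the whole morphism. Index one covers and weighted blow-ups are recalled in Section \ref{s_weighted}.

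\begin{theorem}\label{divisorial}
In Theorem \ref{main} assume that $b\ge b_0(d)$, that $X$ is $\Q$-factorial and that $f$ contracts a divisor $E$. Write $L=f^*f_*L-\mu E$. Let $\widetilde Z$ and $\widetilde Z'$ be the index one covers of $f_*L$ and $f'_*(L_{|X'})$ at a point of $f(E)$.
\begin{enumerate}
\item The equations of $X'$ define a flat morphism of germs $\widetilde Z\to\A^{n-d}$ with central fibre $\widetilde Z'$.
\item If $f'$ is presented as a weighted blow-up with weight $(w_1,\ldots,w_N)$, then $f$ is a weighted blow-up with weight $(w_1,\ldots,w_N,\mu,\ldots,\mu)$, the last $n-d$ coordinates being those of $\A^{n-d}$.
\end{enumerate}
\end{theorem}

Thus a classification in dimension $d$ gives one in all dimensions. For instance, Mori's list for smooth threefolds gives the following.

\begin{Corollary}\label{three}
Let $X$ be a $\Q$-factorial log terminal projective variety of dimension $n\ge4$, smooth in codimension $3$. Let $f$ contract a divisor to a point $z$, and suppose that $\tau>n-3$ has denominator at least $b_0(3)$. Then, analytically at $z$ and for some integer $w>0$, $f$ is the weighted blow-up of one of the following:
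\begin{enumerate}
\item $\A^n$, with weight $(1,1,1,w,\ldots,w)$;
\item $\A^n/\Z_2(1,1,1,w,\ldots,w)$, with weight $\frac12(1,1,1,w,\ldots,w)$;
\item a hypersurface $x_1x_2+x_3^2+x_4^k+\sum_{i=1}^{n-3}y_ih_i(x,y)=0$ with $k\in\{2,3\}$, with weight $(1,1,1,1,w,\ldots,w)$.
\end{enumerate}
\end{Corollary}

Our second aim is a more general local statement, from which Theorem \ref{main} is deduced. In it only the dimension of the fibre matters, and $K_X$ need not be proportional to $L$.

\begin{theorem}\label{local}
Let $f:X\to Z$ be a local contraction around a fibre $F$, with $X$ log terminal, and let $L$ be an $f$-ample Cartier divisor. Let $m\ge1$ and $c\ge0$ be integers such that $-(K_X+mL)$ is $f$-ample and $\dim F\le m+c$. Let $M$ be a $\Q$-Cartier Weil divisor with $bM\equiv_fL$, where $b\ge b_0(c)$ is an integer. Assume that the set $\Sigma$ of points of $F$ at which $M$ is not Cartier has dimension less than $m$.

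Then, after shrinking $Z$, the divisor $L$ is $f$-very ample. It embeds $\Sigma$ as a linear space of dimension $m-1$, and $F$ as a cone with vertex $\Sigma$.
\end{theorem}

The proof does not begin by looking for sections of $L$. It looks for sections of the small multiples of $M$, all of which turn out to vanish on $\Sigma$. The Hilbert function of $M$ on a log canonical centre is not a polynomial, but its $m$-th difference in the direction of $L$ is one, and has degree at most $c$. By vanishing, this difference equals the Hilbert function itself in low degrees. So the small multiples of $M$ behave as Cartier divisors do in dimension $c$, and we can apply to them Koll\'ar's induction on the base locus \cite{Ko}, with constants depending only on $c$. The rulings of the cone are then found as base loci.

The use of functions on $Z$ to keep the centres inside the fibre comes from \cite{AW}. That a sufficiently positive polarization extends only to cones is classical once the slice is known to exist; see \cite{Fu} and \cite{BS}. The passage from Theorem \ref{main} to Theorem \ref{divisorial} follows the lifting argument of \cite{AT1, AT2, An2}.

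We do not describe the contractions with $b<b_0(d)$; in particular, for $d=2$ the small values of $b$ still require \cite{AT1}. The constant is surely far from optimal. Example \ref{quadric} shows that it has to grow with $d$, and that the codimension in Theorem \ref{main} cannot be lowered.

\section{Contractions}

We use the terminology of \cite{KM}. A \emph{contraction} is a projective surjective morphism with connected fibres between normal varieties. Following \cite{AW}, a \emph{local contraction around $F$} is a contraction $f:X\to Z$ with $Z$ affine, together with a closed point $z$ whose fibre $F$ has positive dimension. We shrink $Z$ around $z$ when needed.

From now on a \emph{divisor} on $X$ is a $\Q$-Cartier Weil divisor, and $\equiv$ denotes numerical equivalence over $Z$. A section of $\cO_X(D)$ \emph{vanishes} at the points of the support of its divisor. So if some section does not vanish at $x$, then $D$ is Cartier at $x$. The empty set has dimension $-1$.

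We need three standard results.

\begin{theorem}[{\cite[1-2-5, 1-2-6]{KMM}, \cite[5.25]{KM}}]\label{vanishing}
Let $(X,\Delta)$ be a klt pair, $g$ a projective morphism from $X$, and $D$ a divisor. Then $\cO_X(D)$ is Cohen--Macaulay. If $D-(K_X+\Delta)$ is $g$-ample, then $R^ig_*\cO_X(D)=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{An1}}]\label{dimF}
The nontrivial fibres of a birational Fano-Mori contraction with nef value $\tau$ have dimension at least $\tau$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{KO}}]\label{KO}
Let $H$ be an ample line bundle on a projective variety $W$ of dimension $k$. If $H^k=1$ and $h^0(W,H)\ge k+1$, then $(W,H)\cong(\PP^k,\cO(1))$.
\end{theorem}

Once $L$ is known to be free, we slice by all the divisors at the same time.

\begin{Lemma}[Horizontal slicing]\label{slicing}
Let $f:X\to Z$ be a local contraction around $F$, with $X$ log terminal. Let $L$ be $f$-ample and base point free, with $-(K_X+mL)$ $f$-ample and $\dim F\ge m$. Let $X'$ be the zero locus of general sections $y_1,\ldots,y_m$ of $L$. Then $X'$ is log terminal, and $f$ restricts to a contraction $f':X'\to Z'=f(X')$ on which $-K_{X'}$ is ample. For every $f$-nef divisor $D$, the Koszul complex
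$$
\cdots\to H^0(X,D-L)^{\oplus m}\xrightarrow{(y_1,\ldots,y_m)}H^0(X,D)\to H^0(X',D_{|X'})\to0
$$
is exact, and $H^i(X',D_{|X'})=0$ for $i>0$.
\end{Lemma}

\begin{proof}
By Bertini's theorem $X'$ is log terminal, and $K_{X'}=(K_X+mL)_{|X'}$. As $\cO_X(D)$ is Cohen--Macaulay, its Koszul complex resolves its restriction to $X'$. This restriction is Cohen--Macaulay of rank one, so it is the divisorial sheaf $\cO_{X'}(D_{|X'})$. The terms of the resolution are sums of sheaves $\cO_X(D-iL)$ with $0\le i\le m$. These have no higher cohomology by Theorem \ref{vanishing}, which proves the last two assertions. For $D=0$ we find that $\cO_Z\to f_*\cO_{X'}$ is surjective. So, after shrinking $Z$, both $X'$ and $Z'$ are normal varieties and $f'$ has connected fibres.
\end{proof}

\section{Centres and their Hilbert functions}\label{s_centres}

In this section $f:X\to Z$ is a local contraction around $F$, the variety $X$ is log terminal, $L$ is an $f$-ample Cartier divisor, and $m\ge1$ is an integer such that
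$$
A=-(K_X+mL)
$$
is $f$-ample. We assume that $\dim Z>0$. If $Z$ is a point, we apply what follows to $X\times\A^1\to\A^1$. Since sections restrict to the central fibre, Lemmas \ref{torsion} and \ref{bound} and Proposition \ref{key} hold in that case too.

\begin{Definition}\label{centre}
Let $\beta\in\Q$. A \emph{centre of cost $\beta$} is an irreducible subvariety $W\subset F$, together with a projective resolution $\pi:Y\to X$, a $\Q$-divisor $\Gamma$ and a prime divisor $S$ on $Y$, such that:
\begin{itemize}
\item[(C1)] $\pi_*\Gamma\ge0$, and the union of $\Gamma$ and the exceptional locus of $\pi$ is a simple normal crossing divisor;
\item[(C2)] $\pi(S)=W$, the coefficient of $S$ in $\Gamma$ is $1$, and every other component of $\Gamma$ whose image contains $W$ has coefficient less than $1$;
\item[(C3)] $-(K_Y+\Gamma)-(m-\beta)\pi^*L$ is ample over $Z$.
\end{itemize}
\end{Definition}

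There is no upper bound on the coefficients away from the generic point $\eta$ of $W$. For a divisor $D$ which is Cartier at $\eta$, put
$$
N_D=\lceil\pi^*D-\Gamma\rceil,\qquad \cQ(D)=\pi_*\cO_S(N_D+S),\qquad \chi_W(D)=\chi(W,\cQ(D)).
$$
Let $h_W(D)$ be the dimension over $\C$ of the image of $H^0(X,D)$ in $\cO_X(D)\otimes\C(W)$. For a polynomial $P$, write $\nabla P(t)=P(t)-P(t-1)$.

\begin{Lemma}\label{hilbert}
Let $W$ be a centre of cost $\beta$, and let $D\equiv sL$ be Cartier at $\eta$.
\begin{enumerate}
\item $P_W(t)=\chi_W(tL)$ is a polynomial of degree $k=\dim W$, with leading coefficient $L^k.W/k!$.
\item If $s\ge\beta-m$, then $0\le\chi_W(D)\le h_W(D)$. If moreover $s<0$, then $\chi_W(D)=0$.
\item $\dim W\ge m-\lceil\beta\rceil$.
\item If $D$ is Cartier along $W$ outside a closed set of dimension less than $j$, then
$$
\sum_{i=0}^j(-1)^i\binom ji\chi_W(D-iL)=\nabla^jP_W(s).
$$
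In particular, if this holds for $j=m$ and if $\beta\le s<1$, then
\begin{equation}\label{formula}
\chi_W(D)=\nabla^mP_W(s).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
$$
N_D=K_Y+\Xi+\bigl(\pi^*D-(K_Y+\Gamma)\bigr).
$$
Here $\Xi$ has coefficients in $[0,1)$ and does not contain $S$, and $\Xi+S$ has simple normal crossing support. By (C3) the last summand is $\pi$-ample, and it is ample over $Z$ if $s\ge\beta-m$. Apply Theorem \ref{vanishing} on $Y$ and on $S$. It shows that $\cO_Y(N_D)$ and $\cO_S(N_D+S)$ have no higher direct images under $\pi$, and that they have no higher cohomology if $s\ge\beta-m$.

Hence $\pi_*\cO_Y(N_D+S)$ surjects onto $\cQ(D)$, which is a torsion free $\cO_W$-module. By (C1) the former sheaf is contained in $\cO_X(D)$. Over $\eta$ the divisor $N_D+S-\pi^*D$ is effective and exceptional and does not contain $S$, by (C2). Therefore
$$
\pi_*\cO_Y(N_D+S)_\eta=\cO_X(D)_\eta,\qquad \cQ(D)_\eta=\cO_X(D)\otimes\C(W).
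$$
Since $\cQ(tL)=\cQ(0)\otimes\cO(tL)$ has rank one, (1) follows.

If $s\ge\beta-m$, then $\chi_W(D)=h^0(W,\cQ(D))$, and each section of $\cQ(D)$ lifts to a section of $\cO_X(D)$. A section of $\cQ(D)$ is determined by its value at $\eta$, so $\chi_W(D)\le h_W(D)$. If $s<0$, an effective divisor in $|D|$ contains every curve of $F$, hence all of $F$; so $h_W(D)=0$. This proves (2). In particular $P_W$ vanishes at the negative integers $t\ge\beta-m$, which gives (3).

For (4) we use the Riemann--Roch transformation $\td$, which takes coherent sheaves on $W$ to $A_*(W)_\Q$ \cite[Theorem 18.3]{Ful}. On the open set where $D$ is Cartier we have $\cQ(D)\cong\cQ(0)\otimes\cO(D)$. So the class $\td(\cQ(D))-e^D\cap\td(\cQ(0))$ restricts to zero there, and is represented by cycles of dimension less than $j$. Intersecting with $e^{tL}$, we see that $\chi_W(D+tL)-P_W(s+t)$ is a polynomial in $t$ of degree less than $j$. Its $j$-th difference is zero, which is the first formula. If $j=m$ and $\beta\le s<1$, the terms with $i\ge1$ vanish by (2).
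\end{proof}

We now construct centres.

\begin{Lemma}\label{existence}
\begin{enumerate}
\item Let $\beta\le0$ be such that $A+\beta L$ is $f$-ample. Then there is a centre $W$ of cost $\beta$ with $\chi_W(0)=1$.
\item Let $M$ be a divisor with $bM\equiv L$, where $b>0$. Let $W$ be an irreducible component of the common zero locus in $F$ of a set of sections of divisors $kM$ with $1\le k\le\kappa$. If $e\ge\dim F-\dim W$, then $W$ underlies a centre of cost $e\kappa/b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\fa=\fm_z\cO_X$. We use log resolutions $\pi:Y\to X$ which are compositions of blow-ups, and we write $\fa\cO_Y=\cO_Y(-G_0)$. Given an $f$-ample $\Q$-divisor $A'$, there is an arbitrarily small effective $\Q$-divisor $\Theta$, supported on the normal crossing divisor of the resolution, such that $\pi^*A'-\Theta$ is ample over $Z$. Ampleness is open, so we may take the coefficients of $\Theta$ to be general.

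(1) Choose $\Theta$ for $A'=A+\beta L$, and put $\Gamma=-K_{Y/X}+\Theta+\lambda G_0$. For $\lambda=0$ all coefficients are less than $1$. Increase $\lambda$ until a coefficient reaches $1$. By the generality of $\Theta$ this happens for a single component $S$, and $W=\pi(S)\subset F$. Condition (C3) holds because $-G_0$ is nef over $Z$. The divisor $N_0+S$ is effective and does not contain $S$, so $1\le h^0(\cQ(0))=\chi_W(0)\le h_W(0)=1$.

(2) Finitely many nonzero sections define the zero locus; let $D_1,\ldots,D_l$ be their divisors. Choose $r>0$ with $rM$ Cartier and put
$$
\fb=\fa^r+\sum_i\cO_X(-rD_i).
$$
Then $W$ is a component of the zero set of $\fb$. Let $\alpha$ be the log canonical threshold of $\fa$ at $\eta$.

We claim that $(X,\fa^\alpha\fb^\lambda)$ is not log canonical at $\eta$ if $r\lambda>e$. To see this, pass to the index one cover of $M$ near $\eta$, which does not affect log canonicity \cite[5.20]{KM}. We keep the same notation on the cover. Now the $D_i$ are Cartier, so $\fb\subset\fn^r$, where $\fn$ is the ideal of $W$. Represent $\fa^\alpha$ by a general $\Q$-divisor $B$. The pair $(X,B)$ has a log canonical centre $V$ with $W\subset V\subset F$. Put $e'=\dim V-\dim W\le e$, and let $H_0,\ldots,H_{e'}$ be the divisors of general elements of $\fn$.

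If the claim failed, then by Bertini's theorem
$$
(X,\,B+H_1+\cdots+H_{e'}+\delta H_0)
$$
would be log canonical near $\eta$ for some $\delta>0$. Now $W$ is a component of $V\cap H_1\cap\cdots\cap H_{e'}$, and components of intersections of log canonical centres are log canonical centres \cite[Proposition 1.5]{Ka}. So $W$ would be a log canonical centre of $(X,B+H_1+\cdots+H_{e'})$. This is impossible, since $W\subset H_0$. The claim is proved.

Fix a rational $\epsilon>0$ such that $A'=A-(\epsilon\kappa/b)L$ is $f$-ample, and put $\lambda_1=(e+\epsilon)/r$. Fix a rational $\alpha'<\alpha$ so close to $\alpha$ that $(X,\fa^{\alpha'}\fb^{\lambda_1})$ is still not log canonical at $\eta$. Take $\pi$ with $\fb\cO_Y=\cO_Y(-G)$, choose $\Theta$ for $A'$, and put
$$
\Gamma=-K_{Y/X}+\Theta+\alpha'G_0+\lambda G .
$$
Consider the components whose image contains $W$. For $\lambda=0$ their coefficients are less than $1$, while for $\lambda=\lambda_1$ one of them exceeds $1$. Fix the first $\lambda$ at which a coefficient equals $1$. Again this happens for a single component $S$. It is contained in $G$, so $\pi(S)=W$.

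It remains to check (C3). The line bundle $\cO_Y(-G)$ is a quotient of the sum of $\cO_Y(-rG_0)$ and the $\pi^*\cO_X(-rD_i)$. Hence $(r\kappa/b)\pi^*L-G$ is nef over $Z$. Therefore
$$
-(K_Y+\Gamma)-\Bigl(m-\frac{e\kappa}b\Bigr)\pi^*L=(\pi^*A'-\Theta)-\alpha'G_0+\Bigl(\lambda_1\frac{r\kappa}b\pi^*L-\lambda G\Bigr)
$$
is ample over $Z$.
\end{proof}

In particular $\dim F\ge m$, by Lemma \ref{hilbert}(3). The first construction has two further consequences.

\begin{Lemma}\label{torsion}
Let $T\equiv0$ be a divisor which is Cartier along $F$ outside a set of dimension less than $m$. Then $T\sim0$ after shrinking $Z$.
\end{Lemma}

\begin{proof}
Take $W$ as in Lemma \ref{existence}(1) with $\beta=0$. Then $\dim W\ge m$, so $T$ is Cartier at $\eta$. By \eqref{formula},
$$
\chi_W(\pm T)=\nabla^mP_W(0)=\chi_W(0)=1.
$$
Thus $T$ and $-T$ have sections which do not vanish identically on $W$. Their product is a function on $Z$ which is nonzero at $z$. So neither section vanishes anywhere near $F$.
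\end{proof}

For the rest of the section assume that $\dim F\le m+c$. Fix a positive integer $b$ and a divisor $M$ with $bM\equiv L$, whose non-Cartier locus meets $F$ in a set $\Sigma$ of dimension less than $m$. A section of $kM$ will be said to have \emph{degree} $k$.

\begin{Lemma}\label{bound}
If $K_X+\tau L\equiv0$, then $\tau\le m+(c+1)/b$.
\end{Lemma}

\begin{proof}
Otherwise Lemma \ref{existence}(1) applies with $\beta=-(c+1)/b$. We get a centre $W$ with $m\le\dim W\le m+c$, so $\nabla^mP_W$ is a nonzero polynomial of degree at most $c$. By \eqref{formula} and Lemma \ref{hilbert}(2), it vanishes at $-k/b$ for $k=1,\ldots,c+1$. This is a contradiction.
\end{proof}

The next proposition is our main tool.

\begin{Proposition}\label{key}
Let $\kappa$ be a positive integer with $(c+2)\kappa\le b$. Let $W$ be an irreducible component of the common zero locus in $F$ of a set of sections of degrees between $1$ and $\kappa$.
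\begin{enumerate}
\item If $W\subset\Sigma$, then $|L|$ has no base point on $W$.
\item If $W\not\subset\Sigma$, then $\dim W\ge m$. Moreover $h_W(kM)>0$ for all integers $k$ with $c\kappa\le k<b$, with at most $c$ exceptions.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $e=m+c-\dim W$. By Lemma \ref{existence}(2), $W$ is a centre of cost $\beta=e\kappa/b$, and Lemma \ref{hilbert}(3) gives $e-c\le\lceil\beta\rceil$. If $e\ge c+2$, then
$$
\beta\le\frac e{c+2}\le e-c-1,
$$
which is a contradiction. Hence $e\le c+1$. This means that $\dim W\ge m-1$, and it implies that $\beta\le1-1/b$.

(1) Here $\dim W=m-1$. The polynomial $P_W$ vanishes at $-1,\ldots,-(m-1)$, so
$$
P_W(t)=(L^{m-1}.W)\binom{t+m-1}{m-1}.
$$
From $P_W(0)\le h_W(0)=1$ we get $L^{m-1}.W=1$, and then $h_W(L)\ge P_W(1)=m$. By Theorem \ref{KO}, $(W,L)\cong(\PP^{m-1},\cO(1))$. It follows that $H^0(X,L)\to H^0(W,L)$ is surjective, so $|L|$ has no base point on $W$.

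(2) Suppose that $\dim W=m-1$. Then $\dim(W\cap\Sigma)<m-1$, and Lemma \ref{hilbert}(4) applies to $D=-M$ with $j=m-1$. Its right hand side is $L^{m-1}.W>0$. All terms on the left vanish by Lemma \ref{hilbert}(2), because $-1/b-(m-1)\ge\beta-m$. This contradiction shows that $\dim W\ge m$.

Therefore $\beta\le c\kappa/b$, and $\nabla^mP_W$ is a nonzero polynomial of degree at most $c$. For $c\kappa\le k<b$, formula \eqref{formula} gives
$$
0\le\nabla^mP_W(k/b)=\chi_W(kM)\le h_W(kM).
$$
The first inequality is strict for all but at most $c$ values of $k$.
\end{proof}

\section{Weighted blow-ups}\label{s_weighted}

Let $f:X\to Z$ be a birational local contraction whose exceptional locus is a prime divisor $E$, with $-E$ $f$-ample. Let $L$ be a Cartier divisor such that $f_*L$ is $\Q$-Cartier, of index $\rho$ at $z$, and write $L=f^*f_*L-\mu E$. The \emph{index one cover} of $f_*L$ is
$$
\widetilde Z=\Spec\bigoplus_{i\in\Z/\rho}H^0(Z,if_*L)
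$$
(see \cite[5.19]{KM}). It is normal and \'etale in codimension one over $Z$, and it has a single point $\tilde z$ over $z$.

For an eigenfunction $s$ on $\widetilde Z$, put $v(s)=\ord_E(s^\rho)/\rho\ge0$. If $s$ lies in the $i$-th summand, then as a rational section of $iL$ it has order $v(s)-i\mu$ along $E$. So, for $\lambda\in\Q$, the eigenfunctions with $v\ge\lambda$ span the ideal
\begin{equation}\label{J}
J_\lambda=\bigoplus_{i\in\Z/\rho}H^0\bigl(X,\,iL-\lceil\lambda-i\mu\rceil E\bigr).
\end{equation}
It is the unit ideal for $\lambda\le0$.

\begin{Definition}
Let $x_1,\ldots,x_N$ be eigenfunctions which generate the maximal ideal at $\tilde z$, and give them rational weights $w_1,\ldots,w_N\ge0$. We say that $f$ is the \emph{weighted blow-up with weight} $(w_1,\ldots,w_N)$ if every $J_\lambda$ is generated at $\tilde z$ by the monomials of weight at least $\lambda$.
\end{Definition}

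Since $X=\Proj\bigoplus_{k\ge0}f_*\cO_X(-kE)$, the germ of $f$ is then induced by the usual weighted blow-up of $\A^N/\Z_\rho$. Such a presentation always exists, by finite generation. The content of Theorem \ref{divisorial} is that one can be read off from dimension $d$.

The first example shows that the deformation in Theorem \ref{divisorial} need not be trivial.

\begin{example}
Let $g(x_0,\ldots,x_d)$ be a smooth form of degree $\delta$, with $2\le\delta<d$, and let $b>\delta$. The hypersurface
$$
Z=\{g(x)=y_1\}\subset\A^{d+1}\times\A^{n-d}
$$
is the smooth total space of a deformation of the cone $\{g=0\}$. Let $X$ be its blow-up with weight $1$ on the $x_i$ and weight $b$ on the $y_j$. Then $E=\{g=0\}\subset\PP(1^{d+1},b^{n-d})$ is a cone, and $X$ is smooth away from its vertex. Moreover $X$ is log terminal: it is the $\C^*$-quotient, with finite stabilizers, of an open subset of $\{g(x)=t^{b-\delta}y_1\}$, and this hypersurface has rational singularities. The discrepancy of $E$ is $(n-d)b+d-\delta$. So for $L=-bE$ we have $\tau=n-d+(d-\delta)/b$.
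\end{example}

The second example concerns the hypotheses of Theorem \ref{main}.

\begin{example}\label{quadric}
Let $2\le e\le n$, and let $b\ge2$ be prime to $e$. Let $X$ be a general hypersurface of degree $2b$ in $\PP(1^e,b^{n-e+2})$, with $n\ge3$, and let $L=\cO(b)$. Then $X$ is a log terminal Fano $n$-fold of Picard number one, and $\tau=n-e+e/b$. Its non-Gorenstein locus has codimension $e$. It is a smooth quadric and not a linear space.

For $e=d+1$ and $b=d$, we have $\tau=n-d+1/d$ and we can take $q=1$. So any constant replacing $b_0(d)$ must exceed $d$. For $e=d$, we have $\tau>n-d$ with arbitrarily large denominator. So it is not enough that $qK_X$ be Cartier in codimension $d-1$.
\end{example}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{torsion} we may assume that $L=bM$. Put
$$
\kappa_i=(2c+4)^{i+1},\qquad k_0=\kappa_{c+1}^2,\qquad k_1=2(c+1)k_0 .
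$$
The hypothesis on $b$ reads $b\ge(2c+4)^2k_0$. So Proposition \ref{key} applies to every $\kappa\le k_1$.

\medskip
\emph{Step 1. For $k\ge k_0$, the system $|kM|$ has no base point on $F\setminus\Sigma$.}

For $0\le i\le c+1$, let $B_i$ be the common zero locus in $F$ of all products $ss'$ with $\deg s=k\ge1$, $\deg s'=k+1$ and $2k+1\le\kappa_i$. At a point outside $B_i$ two consecutive multiples of $M$ are Cartier. Hence
$$
B_0\supset B_1\supset\cdots\supset B_{c+1}\supset\Sigma .
$$

Let $i\le c$, and let $W\not\subset\Sigma$ be a component of $B_i$. Consider the $c+1$ disjoint pairs $\{k,k+1\}$ with $k=c\kappa_i+1+2t$ and $0\le t\le c$. They satisfy
$$
2k+1\le2c\kappa_i+4c+3\le\kappa_{i+1}<b .
$$
By Proposition \ref{key}(2), one of these pairs has $h_W(kM)>0$ and $h_W((k+1)M)>0$. Thus $W\not\subset B_{i+1}$.

By induction $\dim(B_i\setminus\Sigma)\le m+c-i$. For $i=c+1$ this is less than $m$, and Proposition \ref{key}(2) forces $B_{c+1}=\Sigma$. So for every $x\in F\setminus\Sigma$ there is $k<\kappa_{c+1}$ such that $|kM|$ and $|(k+1)M|$ are free at $x$. Every integer which is at least $k^2$ is a nonnegative integral combination of $k$ and $k+1$. This proves Step 1.

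\medskip
\emph{Step 2. $L$ is $f$-very ample.}

By Step 1, $|L|$ is free on $F\setminus\Sigma$. Since $\Sigma=B_{c+1}$, Proposition \ref{key}(1) shows that it is also free on $\Sigma$. So we may assume that $L$ is base point free. Let $y_1,\ldots,y_m$ and $X'$ be as in Lemma \ref{slicing}.

Since $\dim\Sigma<m$, the slice $X'$ misses $\Sigma$. After shrinking $Z$, the divisor $M$ is Cartier along $X'$, the fibres of $f'$ have dimension at most $c$, and $jM_{|X'}$ is free for $k_0\le j<2k_0$. Write $R_k=H^0(X,kM)$ and $R'_k=H^0(X',kM_{|X'})$. Lemma \ref{slicing} gives
\begin{equation}\label{quotient}
R'_k=R_k\Big/\sum_iy_iR_{k-b}\qquad\text{for }k\ge0 .
\end{equation}

Let $k\ge k_1$ and $k_0\le j<2k_0$. Then $H^i(X',(k-ij)M_{|X'})=0$ for all $i>0$. For $i\le c$ this follows from Lemma \ref{slicing}, and for $i>c$ from the bound on the fibres. By Castelnuovo--Mumford regularity \cite[1.8.5, 1.8.24]{Laz} we obtain $R'_kR'_j=R'_{k+j}$. Every integer which is at least $k_0$ is a sum of integers in $[k_0,2k_0)$. So, iterating,
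\begin{equation}\label{products}
R'_kR'_j=R'_{k+j}\qquad\text{for all }k\ge k_1,\ j\ge k_0 .
\end{equation}
By \eqref{quotient} and \eqref{products}, $R_{(t+1)b}=R_{tb}R_b$ for all $t\ge1$. Thus the section ring of $L$ is generated in degree one, and $L$ is $f$-very ample.

\medskip
\emph{Step 3. $F$ is a cone.}

Let $V$ be the image of $R_b$ in $H^0(F,L_{|F})$, and embed $F$ by means of $V$. Since $b\ge k_1+4k_0$, we can fix a decomposition
$$
b=j_0+j_1+\cdots+j_l
$$
with $j_0=k_1$, $j_1=k_0$, $j_2=k_0+1$, and $k_0\le j_i<2k_0$ for $i\ge1$. Let $U\subset V$ be the image of $R_{j_0}R_{j_1}\cdots R_{j_l}$. By \eqref{quotient} and \eqref{products}, $V$ is spanned by $U$ and $y_1,\ldots,y_m$. So the linear space $\Lambda$ cut out by $U$ has dimension at most $m-1$. We have $\Lambda\cap F\subset\Sigma$ by Step 1. We have $\Sigma\subset\Lambda$ because $j_1$ and $j_2$ are consecutive.

Fix $x\in F\setminus\Sigma$. Consider all sections of degrees $j_0,\ldots,j_l$ which vanish at $x$, and let $W$ be a component through $x$ of their common zero locus in $F$. By Proposition \ref{key}(2), $\dim W\ge m$.

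Choose $s_i\in R_{j_i}$ with $s_i(x)\ne0$. Every element of $R_{j_i}$ is the sum of a constant multiple of $s_i$ and a section vanishing on $W$. So the restriction of $U$ to $W$ is spanned by $s_0s_1\cdots s_l$. Consequently every element of $U$ which vanishes at $x$ vanishes on $W$. This means that $W$ lies in the linear span $\langle x,\Lambda\rangle$, whose dimension is at most $m$. Therefore
$$
W=\langle x,\Lambda\rangle\subset F,\qquad\dim\Lambda=m-1 .
$$
Such points $x$ exist, because $\dim F\ge m$. Hence $\Lambda=\Sigma$, and $F$ is a cone with vertex $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to a local contraction around a nontrivial fibre $F$, and put $m=n-d$ and $c=d$. Write $q\tau=u/b$ in lowest terms, and choose integers $\alpha,\gamma$ with $\alpha u+\gamma b=1$. The divisor
$$
M=-\alpha qK_X+\gamma L
$$
satisfies $bM\equiv L$. It is Cartier wherever $qK_X$ is, hence outside a set of dimension less than $m$. The bound on $\tau$ is now Lemma \ref{bound}. By Lemma \ref{torsion} we have $-qK_X\sim uM$. So $M$ and $qK_X$ have the same non-Cartier locus $\Sigma$ on $F$.

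Assume that $b\ge b_0(d)$. Theorem \ref{local} gives (1), and shows that $L$ is relatively very ample near $F$. Near a trivial fibre $f$ is an isomorphism, so $L$ is $f$-very ample. Assertion (2) follows from Lemma \ref{slicing}, since $X'$ misses $\Sigma$. Finally, $F$ is a cone with vertex $\Sigma$, and $X'$ cuts it along a linear space complementary to $\Sigma$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisorial}]
Put $m=n-d$, and let $y_1,\ldots,y_m$ be the equations of $X'$. By Theorem \ref{dimF}, the fibres of $E\to f(E)$ have dimension greater than $m$. Together with Bertini's theorem, this shows that $f'$ is birational and that its exceptional locus is the prime divisor $E'=E_{|X'}$.

The relation $\rho(L+\mu E)\sim0$ restricts to $X'$. So we can form the cyclic cover $\widetilde Z'\to Z'$ of degree $\rho$, and define ideals $J'_\lambda$ on it by \eqref{J}. We regard the $y_i$ as eigenfunctions on $\widetilde Z$; they have $v(y_i)=\mu>0$.

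For $\lambda\ge0$ the divisors in \eqref{J} are $f$-nef. Subtracting $L$ from them gives the divisors which define $J_{\lambda-\mu}$. Thus Lemma \ref{slicing} yields exact Koszul complexes
\begin{equation}\label{koszul}
\cdots\to J_{\lambda-\mu}^{\oplus m}\xrightarrow{(y_1,\ldots,y_m)}J_\lambda\to J'_\lambda\to0\qquad(\lambda\ge0).
\end{equation}
For $\lambda=0$ this says that $y_1,\ldots,y_m$ is a regular sequence at $\tilde z$ which defines $\widetilde Z'$. In particular $\widetilde Z'$ has a single point over $z$, so it is the index one cover. This proves (1).

Let $x'_1,\ldots,x'_N$ present $f'$ as a weighted blow-up. By \eqref{koszul} they lift to eigenfunctions $x_i\in J_{w_i}$. The $x_i$ and the $y_j$ generate the maximal ideal at $\tilde z$. Give the $y_j$ weight $\mu$, and let $I_\lambda\subset J_\lambda$ be the ideal generated at $\tilde z$ by the monomials in $x,y$ of weight at least $\lambda$. For $\lambda\le0$ both ideals are the unit ideal. For $\lambda>0$, the complex \eqref{koszul} gives
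$$
J_\lambda=I_\lambda+\sum_jy_jJ_{\lambda-\mu}.
$$
By induction on $\lceil\lambda/\mu\rceil$ we conclude that $J_\lambda=I_\lambda$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Apply Theorems \ref{main} and \ref{divisorial} with $d=3$ and $q=1$. The threefold $X'$ misses the singular locus of $X$, so it is smooth, and $f'$ contracts the prime divisor $E'$ to a point.

By Mori's classification \cite[Theorem 3.3, Corollary 3.4]{Mo}, an extremal ray of $f'$ contracts $E'$. If it contracts $E'$ to a curve, then $E'$ is a $\PP^1$-bundle and $K_{X'}\equiv E'$. So $-K_{E'}$ is numerically twice the ample divisor $-E'_{|E'}$, and $E'\cong\PP^1\times\PP^1$ with normal bundle $\cO(-1,-1)$. In all cases, therefore, $f'$ is the blow-up of the maximal ideal of one of the following: a smooth point, a singularity $x_1x_2+x_3^2+x_4^k=0$ with $k\in\{2,3\}$, or $\A^3/\Z_2(1,1,1)$.

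In the first two cases the link of $Z'$ is simply connected. So $\rho=1$, and $w=\mu$ is an integer. A deformation of a smooth germ is smooth, and a deformation of a hypersurface is a hypersurface. Theorem \ref{divisorial} then gives (1) and (3).

In the last case $\rho\le2$; put $w=2\mu$. If $\rho=2$, then $\widetilde Z'$ is smooth, and hence so is $\widetilde Z$. Its coordinates are all anti-invariant, and have weights $\frac12(1,1,1,w,\ldots,w)$ with $w$ odd. If $\rho=1$, then $w$ is even, and Theorem \ref{divisorial} gives
$$
J_k=\sum_{j\ge0}(y_1,\ldots,y_{n-3})^j\,\fm_z^{\max(k-j\mu,\,0)}.
$$
Moreover $Z\cong Z'\times\A^{n-3}$ analytically over $\A^{n-3}$, because $Z'$ is rigid \cite{Sc}. Both possibilities give (2).
\end{proof}

\end{document}
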